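\documentclass{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\RR{\mathbb{R}}
\def\eps{\varepsilon}

\begin{document}

\title[Polytopality of generalized associahedra]
{A short proof of the polytopality of generalized associahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

Chapoton, Fomin and Zelevinsky \cite{cfz} proved that the cluster fan of a
finite root system, constructed in \cite{fz}, is the normal fan of a simple
polytope, and they gave an explicit family of support functions for it.
Their argument treats the classical types through polygon models and the
exceptional types by computer. We give a short proof of their theorem that
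covers all types at once and yields the same family of support functions (see
Theorems~\ref{th:polytope}--\ref{th:support} and
Corollary~\ref{cor:realization}). It starts from the same background results
of \cite{fz} as the original proof. Beyond these, it uses linear algebra and
the fact that a simple reflection makes only one positive root negative.

Several other proofs are known, each passing through a second model of the
fan. Hohlweg, Lange and Thomas \cite{hlt} realize the Cambrian fans by
polytopes, using the theory of sortable elements. Reading and Speyer \cite{rs}
show that a bipartite Cambrian fan is linearly isomorphic to the cluster fan,
and Stella \cite{stella} matches the polytopes of \cite{hlt} with those
of~\cite{cfz}. Pilaud and Stump \cite{ps} recover these polytopes as brick
polytopes, building on the description of cluster complexes as subword
complexes by Ceballos, Labb\'e and Stump \cite{cls}; see also~\cite{jls}.
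Bazier-Matte et al.\ \cite{bm} use quiver representations in the simply-laced
types, and their construction is carried to the other types by folding
in~\cite{ahl}. Cluster algebras and cluster categories give realizations for
arbitrary initial seeds \cite{hps,pppp}. These works establish a good deal
more than the theorem of~\cite{cfz}. Our aim is to reach that theorem without
a second model.

As in \cite{cfz}, there is one inequality to prove for each wall of the fan,
and the involutions $\tau_+$ and $\tau_-$ move any wall into a coordinate
hyperplane. Instead of computing the inequality there, we continue to apply
$\tau_+$ and $\tau_-$ in turn. After a change of signs, the coefficients in the
equation of the moving wall are the coordinates of a root. This root stays
positive until the second of the two roots exchanged across the wall becomes
negative. A telescoping sum along the way writes the required inequality as a
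nonnegative combination of the hypotheses.

Some of these ingredients have close precedents. The change of signs is dual
to the linear isomorphism of \cite[Theorem~9.1]{rs}, which already implies that
the walls correspond to roots. Our roots are produced by a product of simple
reflections in which the letters belonging to a cluster are omitted, as is the
root function of \cite{cls,ps}. That all wall inequalities are nonnegative
combinations of the ``mesh'' inequalities was shown by Padrol, Palu, Pilaud and
Plamondon \cite{pppp}, using representation theory and
following~\cite{bm}. The contribution of this paper is the direct derivation in
Section~\ref{sec:key}, which uses none of those results.

Section~\ref{sec:main} collects the background and the statements.
Section~\ref{sec:layout} reduces the main theorem to an identity for walls in
coordinate hyperplanes, Theorem~\ref{th:key}, and Section~\ref{sec:key} proves
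that identity.

\section{Main results}
\label{sec:main}

We keep the notation of \cite{cfz}. Thus $\Phi$ is a finite crystallographic
root system spanning an $n$-dimensional real vector space $Q_\RR$, with simple
roots $\Pi=\{\alpha_i:i\in I\}$ and positive roots $\Phi_{>0}$. We take $\Phi$
irreducible; the general case follows by forming products. We write
$[\gamma:\alpha_i]$ for the coordinates of $\gamma\in Q_\RR$ in the basis $\Pi$,
and $w_\circ$ for the longest element of the Weyl group. Fix an invariant inner
product, and put $d_i=(\alpha_i,\alpha_i)/2$ and
$\alpha_i^\vee=\alpha_i/d_i\in Q_\RR$. The simple reflections and the Cartan
matrix $(a_{ij})$ are related by
\begin{equation}
\label{eq:reflections}
s_i(\alpha_j)=\alpha_j-a_{ij}\alpha_i\,,\qquad
s_j(\alpha_i^\vee)=\alpha_i^\vee-a_{ij}\alpha_j^\vee\,.
\end{equation}

Split $I$ into disjoint parts $I_+$ and $I_-$ so that $a_{ij}=0$ for distinct
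$i,j$ in the same part. For a sign $\eps$, the reflections $s_i$ with
$i\in I_\eps$ commute, and their product $t_\eps$ satisfies
\begin{equation}
\label{eq:t}
t_\eps(\alpha_j)=
\begin{cases}
-\alpha_j & \text{if $j\in I_\eps$;}\\
\alpha_j-\sum_{i\in I_\eps}a_{ij}\alpha_i & \text{if $j\in I_{-\eps}$.}
\end{cases}
\end{equation}
The involution $\tau_\eps$ of the set $\Phi_{\geq-1}=\Phi_{>0}\cup(-\Pi)$ fixes
the roots $-\alpha_j$ with $j\in I_{-\eps}$ and agrees with $t_\eps$ on all
other elements.

\begin{theorem}
\label{th:orbits}
{\rm \cite[Theorem~2.6]{fz}}
Each $\langle\tau_+,\tau_-\rangle$-orbit in $\Phi_{\geq-1}$ meets $-\Pi$ in a
set of the form $\{-\alpha_i,\,w_\circ(\alpha_i)\}$.
\end{theorem}

The \emph{compatibility degree} \cite[Section~3.1]{fz} is the
$\langle\tau_+,\tau_-\rangle$-invariant function on pairs of elements of
$\Phi_{\geq-1}$ determined by
$(-\alpha_j\|\beta)=\max([\beta:\alpha_j],0)$. Its vanishing is a symmetric
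relation, called \emph{compatibility}, and a \emph{cluster} is a maximal set of
pairwise compatible roots. It follows that $\tau_+$ and $\tau_-$ permute the
clusters, and that for every cluster $C$,
\begin{equation}
\label{eq:support}
-\alpha_j\in C\quad\Longrightarrow\quad
[\beta:\alpha_j]=0\ \text{ for all }\beta\in C-\{-\alpha_j\}.
\end{equation}

\begin{theorem}
\label{th:fan}
{\rm \cite[Theorems~1.8, 1.10]{fz}}
Every cluster $C$ is a basis of $Q_\RR$, and the cones $\RR_{\geq0}\,C$ are the
maximal cones of a complete simplicial fan $\Delta(\Phi)$.
\end{theorem}

The \emph{support function} of a polytope $P\subset Q_\RR^*$ is
$\gamma\mapsto\max_{\varphi\in P}\varphi(\gamma)$. The \emph{normal cone} at a
point $\varphi\in P$ consists of those $\gamma$ for which $\varphi$ attains this
maximum, and these cones form the \emph{normal fan} of~$P$. The results to be
proved are Theorems~1.4 and~1.5 and Corollary~1.9 of~\cite{cfz}.

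\begin{theorem}
\label{th:polytope}
There is a simple $n$-dimensional convex polytope whose normal fan
is~$\Delta(\Phi)$.
\end{theorem}

For a real function $F$ defined on $-\Pi$, we abbreviate
\begin{equation}
\label{eq:c}
f_i=F(-\alpha_i),\qquad c_j=\sum_{i\in I}a_{ij}f_i\,.
\end{equation}
If $F(w_\circ(\alpha_i))=F(-\alpha_i)$ for all $i$, then
Theorem~\ref{th:orbits} extends $F$ uniquely to a
$\langle\tau_+,\tau_-\rangle$-invariant function on $\Phi_{\geq-1}$. For a
cluster $C$, let $\varphi_C\in Q_\RR^*$ be the linear form that agrees with $F$
on~$C$. By Theorem~\ref{th:fan}, we can extend $F$ further to $Q_\RR$ by setting
$F=\varphi_C$ on $\RR_{\geq0}\,C$.

\begin{theorem}
\label{th:support}
Let $F:-\Pi\to\RR$ satisfy $F(w_\circ(\alpha_i))=F(-\alpha_i)$ for all $i\in I$
and $c_j>0$ for all $j\in I$. Then the extension of $F$ to $Q_\RR$ is the
support function of a simple $n$-dimensional polytope $P$ with normal
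fan~$\Delta(\Phi)$.
\end{theorem}

Theorem~\ref{th:support} implies Theorem~\ref{th:polytope}. Indeed, the
equations $c_j=1$ $(j\in I)$ have a unique solution $(f_i)$. Since $-w_\circ$
permutes $\Pi$ and preserves the Cartan matrix, this solution has the required
symmetry.

The vertices and facets of $P$ correspond to the maximal cones and rays of its
normal fan, so Theorem~\ref{th:support} also gives the following description.

\begin{corollary}
\label{cor:realization}
The vertices of $P$ are the forms $\varphi_C$, one for each cluster~$C$. The
inequalities $\varphi(\alpha)\leq F(\alpha)$, for $\alpha\in\Phi_{\geq-1}$,
define $P$, and none of them is redundant.
\end{corollary}

Call two clusters \emph{adjacent} if they have exactly $n-1$ roots in common.
For adjacent clusters $C$ and $C'$ with $C'-C=\{\alpha'\}$, put
\begin{equation}
\label{eq:delta}
\delta(C,C')=F(\alpha')-\varphi_C(\alpha')
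=(\varphi_{C'}-\varphi_C)(\alpha').
\end{equation}
We shall derive Theorem~\ref{th:support} from the next statement.

\begin{theorem}
\label{th:key}
Let $F$ be a $\langle\tau_+,\tau_-\rangle$-invariant function on
$\Phi_{\geq-1}$, and let $C$ and $C'$ be adjacent clusters with
$C'-C=\{-\alpha_k\}$. Then
\[
\delta(C,C')=\sum_{j\in I}N_j\,c_j\,,
\]
where the $N_j$ are nonnegative integers independent of $F$, and $N_k\geq1$.
\end{theorem}

The coefficients are given explicitly in (\ref{eq:formula}) below.

\section{Proof of Theorem~\ref{th:support} (general layout)}
\label{sec:layout}

Throughout the proofs, $F$ is a $\langle\tau_+,\tau_-\rangle$-invariant function
on $\Phi_{\geq-1}$. The two lemmas of this section are versions of
\cite[Lemma~2.1 and Proposition~1.13]{cfz}; we prove them in the form we need.

\subsection{A criterion for normal fans}

By Theorem~\ref{th:fan}, for each root $\alpha$ in a cluster $C$ there is a
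unique adjacent cluster $C'=(C-\{\alpha\})\cup\{\alpha'\}$, and $\alpha$ and
$\alpha'$ lie on opposite sides of the hyperplane spanned by $C\cap C'$. The
form $\varphi_{C'}-\varphi_C$ vanishes on that hyperplane. Hence
\begin{equation}
\label{eq:symmetry}
\delta(C,C')>0\quad\Longleftrightarrow\quad\delta(C',C)>0.
\end{equation}

\begin{lemma}
\label{lem:criterion}
Suppose that $\delta(C,C')>0$ for all adjacent clusters $C$ and~$C'$. Then the
convex hull $P$ of the forms $\varphi_C$ is a simple $n$-dimensional polytope
with support function $F$ and normal fan~$\Delta(\Phi)$.
\end{lemma}

\begin{proof}
We use the optimality test of the simplex method. Given $\gamma\in Q_\RR$, let
$C$ be any cluster that maximizes $\varphi_C(\gamma)$, and write
$\gamma=\sum_{\alpha\in C}m_\alpha\alpha$. If $C'$ is the adjacent cluster that
omits $\alpha$, then
\[
0\leq(\varphi_C-\varphi_{C'})(\gamma)=m_\alpha\,\delta(C',C).
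\]
So $\gamma\in\RR_{\geq0}\,C$, and the maximum equals $F(\gamma)$. Conversely,
every cluster whose cone contains $\gamma$ gives the value $F(\gamma)$. Thus $F$
is the support function of $P$, and the normal cone at $\varphi_C$ is
$\RR_{\geq0}\,C$. As these cones are $n$-dimensional and simplicial, each
$\varphi_C$ is a vertex, and $P$ is $n$-dimensional and simple.
\end{proof}

\subsection{Linear pieces of $\tau_+$ and $\tau_-$}

For a cluster $C$ and a sign $\eps$, define a linear map $T=T_{C,\eps}$ of
$Q_\RR$ by
\begin{equation}
\label{eq:T}
T(\alpha_j)=
\begin{cases}
\alpha_j & \text{if $j\in I_{-\eps}$ and $-\alpha_j\in C$;}\\
t_\eps(\alpha_j) & \text{otherwise.}
\end{cases}
\end{equation}
By (\ref{eq:t}), $T$ acts as $-1$ on the span of $\{\alpha_i:i\in I_\eps\}$ and
preserves the coordinates indexed by $I_{-\eps}$. In particular, $T$ is an
involution.

\begin{lemma}
\label{lem:linear}
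The map $T$ agrees with $\tau_\eps$ on $C$, and
$\varphi_{\tau_\eps C}\circ T=\varphi_C$.
\end{lemma}

\begin{proof}
Both maps fix the roots $-\alpha_j\in C$ with $j\in I_{-\eps}$. By
(\ref{eq:support}), any other $\beta\in C$ involves none of these $\alpha_j$, so
$T\beta=t_\eps\beta=\tau_\eps\beta$. The second assertion now holds on the basis
$C$ because $F$ is invariant.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{th:support}}

Let $C$ and $C'$ be adjacent, with $C-C'=\{\alpha\}$ and $C'-C=\{\alpha'\}$. By
Lemma~\ref{lem:criterion}, it suffices to show that $\delta(C,C')>0$.

If $\alpha$ and $\alpha'$ are both positive, then $C$ and $C'$ contain the same
negative roots, so $T_{C,\eps}$ and $T_{C',\eps}$ are the same map~$T$.
Lemma~\ref{lem:linear} then gives, for either sign,
\[
\delta(\tau_\eps C,\tau_\eps C')
=F(\tau_\eps\alpha')-\varphi_{\tau_\eps C}(T\alpha')=\delta(C,C').
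\]
By Theorem~\ref{th:orbits}, some word in $\tau_+$ and $\tau_-$ sends one of
$\alpha,\alpha'$ into $-\Pi$. Apply a shortest such word. Both roots are
positive before each step, so $\delta(C,C')$ does not change. In view of
(\ref{eq:symmetry}), we may therefore assume that $\alpha'=-\alpha_k$.
Theorem~\ref{th:key} now gives $\delta(C,C')\geq c_k>0$.
\qed

\section{Proof of Theorem~\ref{th:key}}
\label{sec:key}

\subsection{Moving the wall}

Let $C_0=C$, let $\beta_0$ be the root in $C-C'$, and let
$\nu_0(\gamma)=d_k\,[\gamma:\alpha_k]$. By (\ref{eq:support}) applied to $C'$,
the form $\nu_0$ vanishes on $C_0-\{\beta_0\}$. Since $C_0$ is a basis,
$\nu_0(\beta_0)\neq0$. Since $\beta_0\neq-\alpha_k$, it follows that
$\nu_0(\beta_0)>0$.

Let $\eps_1,\eps_2,\dots$ be the alternating sequence of signs with
$k\in I_{-\eps_1}$. For $p\geq1$, put
\[
C_p=\tau_{\eps_p}C_{p-1}\,,\qquad
\beta_p=\tau_{\eps_p}\beta_{p-1}\,,\qquad
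T_p=T_{C_{p-1},\eps_p}\,,\qquad
\nu_p=\nu_{p-1}\circ T_p\,.
\]
As $T_p$ is an involution that agrees with $\tau_{\eps_p}$ on $C_{p-1}$,
induction shows that
\begin{equation}
\label{eq:wall}
\nu_p\ \text{ vanishes on }\ C_p-\{\beta_p\},\qquad \nu_p(\beta_p)>0.
\end{equation}

The products $\tau_{\eps_p}\cdots\tau_{\eps_1}$ exhaust the finite dihedral
group $\langle\tau_+,\tau_-\rangle$. By Theorem~\ref{th:orbits}, there is thus a
least $m$ with $\beta_m\in-\Pi$, say $\beta_m=-\alpha_\ell$. The map $T_1$
preserves the $k$th coordinate, so $\nu_1=\nu_0$. By (\ref{eq:wall}), the roots
$\beta_0$ and $\beta_1$ are positive, that is, $m\geq2$. Since
$\beta_{m-1}=\tau_{\eps_m}(-\alpha_\ell)$ is positive, we have
\begin{equation}
\label{eq:end}
\ell\in I_{\eps_m}\,,\qquad \alpha_\ell=\beta_{m-1}\in C_{m-1}\,.
\end{equation}

For $1\leq p\leq m$, we record the coefficients of $\nu_p$ in the vector
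\begin{equation}
\label{eq:rho}
\rho_p=\sum_{i\in I_{-\eps_p}}\nu_p(\alpha_i)\,\alpha_i^\vee
-\sum_{j\in I_{\eps_p}}\nu_p(\alpha_j)\,\alpha_j^\vee\,.
\end{equation}
For $p<m$ the root $\beta_p$ is positive, so (\ref{eq:wall}) gives
\begin{equation}
\label{eq:vanishing}
[\rho_p:\alpha_j]=0\quad\text{whenever $-\alpha_j\in C_p$ and $1\leq p<m$.}
\end{equation}

\begin{lemma}
\label{lem:roots}
For $1\leq p<m$, we have
\begin{equation}
\label{eq:recursion}
\rho_{p+1}=\Bigl(\,\prod_{j\in I_{\eps_p},\ -\alpha_j\notin C_p}s_j\Bigr)
\rho_p\,.
\end{equation}
The vectors $\rho_1,\dots,\rho_m$ are positive roots, with $\rho_1=\alpha_k$ and
$\rho_m=\alpha_\ell$.
\end{lemma}

\begin{proof}
Put $\eps=\eps_p$, and write $\rho_p=\sum r_i\alpha_i^\vee$ and
$\rho_{p+1}=\sum r'_i\alpha_i^\vee$. Substituting
$\nu_{p+1}=\nu_p\circ T_{C_p,-\eps}$ into (\ref{eq:rho}) and using (\ref{eq:t})
and (\ref{eq:vanishing}), we find
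\begin{align*}
r'_i&=-\nu_p(-\alpha_i)=r_i
&&\text{if $i\in I_{-\eps}$;}\\
r'_j&=\nu_p(\alpha_j)=0=r_j
&&\text{if $j\in I_\eps$ and $-\alpha_j\in C_p$;}\\
r'_j&=\nu_p(t_{-\eps}\alpha_j)=-r_j-\textstyle\sum_{i\in I_{-\eps}}a_{ij}r_i
&&\text{if $j\in I_\eps$ and $-\alpha_j\notin C_p$.}
\end{align*}
By (\ref{eq:reflections}), the reflection $s_j$ changes only the $j$th
coordinate, and it does so by the rule in the last line. This
proves~(\ref{eq:recursion}).

From $\nu_1=\nu_0$ we get $\rho_1=d_k\alpha_k^\vee=\alpha_k$, so every $\rho_p$
is a root. Suppose that $\rho_p$ is positive and $\rho_{p+1}$ is negative for
some $p<m$. Each factor $s_j$ in (\ref{eq:recursion}) permutes
$\Phi_{>0}-\{\alpha_j\}$, and the other factors fix $\alpha_j$. Hence
$\rho_p=\alpha_j$ for some $j\in I_{\eps_p}$. By (\ref{eq:rho}), this means that
$\nu_p(\gamma)=-d_j\,[\gamma:\alpha_j]$. But $\beta_p$ is a positive root, so
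$\nu_p(\beta_p)\leq0$, contrary to~(\ref{eq:wall}). Thus all the $\rho_p$ are
positive.

Finally, by (\ref{eq:support}), the set $C_m-\{\beta_m\}$ spans the hyperplane
$[\gamma:\alpha_\ell]=0$. So $\nu_m$ is proportional to the $\ell$th coordinate,
and the positive root $\rho_m$ must be~$\alpha_\ell$.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{th:key}}

For each sign $\eps$, define a linear form $\lambda_\eps$ by
\[
\lambda_\eps(\alpha_i)=
\begin{cases}
f_i & \text{if $i\in I_\eps$;}\\
-f_i & \text{if $i\in I_{-\eps}$.}
\end{cases}
\]
Then
\begin{equation}
\label{eq:lambda}
\lambda_{-\eps}(t_\eps\gamma)-\lambda_\eps(\gamma)
=\sum_{j\in I_{-\eps}}[\gamma:\alpha_j]\,c_j\qquad(\gamma\in Q_\RR).
\end{equation}
Indeed, by (\ref{eq:t}), the left-hand side at $\gamma=\alpha_j$ is $f_j-f_j=0$
if $j\in I_\eps$, and it is $2f_j+\sum_{i\in I_\eps}a_{ij}f_i=c_j$ if
$j\in I_{-\eps}$.

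Consider the numbers
\[
g_p=\varphi_{C_{p-1}}(\rho_p)-\lambda_{\eps_p}(\rho_p)\qquad(1\leq p\leq m).
\]
By Lemma~\ref{lem:roots}, (\ref{eq:end}) and the invariance of $F$, the first
and last of them are
\[
g_1=\varphi_C(\alpha_k)+f_k=\delta(C,C'),\qquad
g_m=F(\alpha_\ell)-F(-\alpha_\ell)=0.
\]

Fix $p$ with $1\leq p<m$, and put $\eps=\eps_p$. The maps $T_p$ and $t_\eps$
agree on every simple root, except possibly those $\alpha_j$ with
$j\in I_{-\eps}$ and $-\alpha_j\in C_{p-1}$. For such $j$, the root $-\alpha_j$
is fixed by $\tau_\eps$ and so lies in~$C_p$. Hence (\ref{eq:vanishing}) gives
$T_p\rho_p=t_\eps\rho_p$, and Lemma~\ref{lem:linear} yields
\begin{equation}
\label{eq:g-before}
g_p=\varphi_{C_p}(t_\eps\rho_p)-\lambda_\eps(\rho_p).
\end{equation}
By (\ref{eq:recursion}), the difference $t_\eps\rho_p-\rho_{p+1}$ is a linear
combination of the $\alpha_j$ with $j\in I_\eps$ and $-\alpha_j\in C_p$. At each
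of these roots, $\varphi_{C_p}$ and $\lambda_{-\eps}$ take the same
value~$-f_j$. Therefore
\begin{equation}
\label{eq:g-after}
g_{p+1}=\varphi_{C_p}(t_\eps\rho_p)-\lambda_{-\eps}(t_\eps\rho_p).
\end{equation}
Subtract (\ref{eq:g-after}) from (\ref{eq:g-before}), apply (\ref{eq:lambda}),
and sum over~$p$. The result is
\begin{equation}
\label{eq:formula}
\delta(C,C')=g_1-g_m
=\sum_{p=1}^{m-1}\ \sum_{j\in I_{-\eps_p}}[\rho_p:\alpha_j]\,c_j\,.
\end{equation}
The $\rho_p$ are positive roots that do not depend on $F$, and the term with
$p=1$ is~$c_k$. This proves Theorem~\ref{th:key}, and with it
Theorems~\ref{th:polytope} and~\ref{th:support}.
\qed

\begin{example}
Take type $B_3$, with $a_{12}=a_{21}=a_{23}=-1$ and $a_{32}=-2$, so that
\[
c_1=2f_1-f_2\,,\qquad c_2=-f_1+2f_2-2f_3\,,\qquad c_3=-f_2+2f_3\,.
\]
We write $abc$ for the root $a\alpha_1+b\alpha_2+c\alpha_3$. For
$C=\{111,100,110\}$ and $C'=\{-\alpha_3,100,110\}$, the construction runs as
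follows.
\[
\begin{array}{c|c|c|c|c|c}
p & I_{\eps_p} & \beta_p & C_p-\{\beta_p\} & \rho_p & g_p-g_{p+1}\\
\hline
1 & \{2\}   & 111 & 110,\ 100       & 001 & c_3\\
2 & \{1,3\} & 011 & 012,\ -\alpha_1 & 011 & c_2\\
3 & \{2\}   & 001 & 012,\ -\alpha_1 & 011 & c_3\\
4 & \{1,3\} & -\alpha_3 & 110,\ 100 & 001 &
\end{array}
\]
The reflection $s_1$ is omitted between $\rho_2$ and $\rho_3$ because
$-\alpha_1\in C_2$. Formula (\ref{eq:formula}) gives
$\delta(C,C')=c_2+2c_3=2f_3-f_1$. This agrees with the value obtained from the
dependence $111+(-\alpha_3)=110$, since $F(111)=f_3$ and $F(110)=f_1$.
\end{example}

\begin{remark}
For invariant $F$, the conditions $c_j>0$ are also necessary, as stated in
\cite[Remark~1.8]{cfz}. To see this, note that $\lambda_\eps=\varphi_C$ for the
cluster $C=\tau_\eps(-\Pi)$. If $j\in I_{-\eps}$, the root
$\gamma=\tau_\eps(\alpha_j)$ lies outside $\RR_{\geq0}\,C$. So the conclusion of
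Theorem~\ref{th:support} forces $0<F(\gamma)-\lambda_\eps(\gamma)=c_j$.
\end{remark}

\end{document}
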